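\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\PR{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\rk{\operatorname{rk}}
\newcommand\disc{\operatorname{disc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cycles on threefolds fibered in K3 surfaces]
{On Bloch's conjecture and codimension two cycles on threefolds
fibered in K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a non-singular complex projective threefold birational to
a fibration over a curve $C$ whose generic fiber is a K3 surface of
Picard number at least $10$ over $\CC(C)$. We prove the generalized
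Bloch conjecture for zero-cycles on $X$. If $h^{3,0}(X)=0$, then
$CH_0(X)$ is supported on a surface. If also $h^{2,0}(X)=0$, then
$CH_0(X)\cong CH_0(C)$, so that $A^2(X)$ is representable and the
motive of $X$ is finite-dimensional. Nothing is assumed about the
singular fibers or about the motive of the generic fiber. The proof
shows that finitely many passages to a Jacobian fibration, none of
which changes $CH_0$, lead from $X$ to a Gorenstein threefold whose
canonical bundle is pulled back from $C$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $X$ be a non-singular projective variety over $\CC$. All Chow
groups below have coefficients in $\QQ$, and $A^i(X)\subset CH^i(X)$
denotes the subgroup of algebraically trivial classes. It is {\it
representable} if some correspondence maps $A^1$ of a curve onto it.
One says that $CH_0(X)$ is {\it supported in dimension} $w$ if it is
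generated by the points of a closed subset of dimension at most $w$.
This forces $h^{i,0}(X)=0$ for all $i>w$, see \cite{Mumford},
\cite{BS}. The converse is the generalized Bloch conjecture for
zero-cycles.

On a threefold this conjecture governs cycles of codimension two as
well. If $CH_0(X)$ is supported on a surface, then $H^3(X,\QQ)$ is
supported on a divisor, as the generalized Hodge conjecture predicts,
and homological and algebraic equivalence agree on $CH^2(X)$. If
$CH_0(X)$ is supported on a curve, then $A^2(X)$ is representable.
These facts are due to Bloch and Srinivas, \cite{BS}. In the second
case the motive $M(X)$ is also finite-dimensional in the sense of
Kimura, \cite{GG}.

For surfaces not of general type the conjecture was proved by Bloch,
Kas and Lieberman, \cite{BKL}. A proof for all surfaces is given in
the recent preprint \cite{OpenAI}, which we will not use. For
threefolds, Guletski\u\i\ \cite{Gul} proved that $A^2(X)$ is
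representable when $X$ is fibered over a curve in regular surfaces
with finite-dimensional motive and algebraic $H^2$; see also
\cite{Vial}. Barbieri-Viale \cite{BV} deduced the conjecture from
\cite{OpenAI} for all fibrations in surfaces with $p_g=0$ and for
uniruled threefolds, and explained why the same argument stops at
fibers with $p_g=1$. Some special threefolds were treated by other
means, for instance quotients of quintics in \cite{Voisin}.

In all these results on fibrations the Albanese kernel of a general
fiber vanishes. K3 fibers, which were singled out in \cite{Gul}, are
different: their $CH_0$ is infinite-dimensional, and one has to show
that it collapses inside $X$.

To state the results, fix a non-singular projective curve $C$ and put
$K=\CC(C)$. A {\it model} of a surface $S$ over $K$ is a non-singular
projective threefold over $\CC$ with function field $K(S)$. We write
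$\bar S$ for $S\times_K\bar K$ and $\rho(S)$ for the rank of
$\Pic(S)$.

\begin{theorem}
\label{main}
Let $X$ be a model of a K3 surface $S$ over $K$ with $\rho(S)\geq 10$.
\begin{itemize}
\item[{\it (a)}] If $h^{3,0}(X)=0$, then $CH_0(X)$ is supported on a
surface.
\item[{\it (b)}] If $h^{3,0}(X)=h^{2,0}(X)=0$, then
$CH_0(X)\cong CH_0(C)$. Hence $A^2(X)$ is representable and $M(X)$ is
finite-dimensional.
\end{itemize}
Thus the generalized Bloch conjecture for zero-cycles holds for $X$.
\end{theorem}

The theorem applies, for example, to every threefold whose generic
fiber over $C$ is a nodal quartic surface or a nodal double sextic
with at least nine nodes defined over $K$. The threefolds in (b) need
not be uniruled: they can have Kodaira dimension one, see Example
\ref{ex}. Finite-dimensionality of $M(\bar S)$ plays no role.

The main step needs no assumption on holomorphic forms.

\begin{theorem}
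\label{gor}
Let $X$ be a model of a K3 surface $S$ over $K$ with $\rho(S)\geq 10$.
There exist a projective terminal threefold $Y$ with a K3 fibration
$f:Y\to C$, and a dominant rational map $X\dashrightarrow Y$ over
$C$, such that
\begin{itemize}
\item[{\it (i)}] $K_Y\sim f^*N$ for an integral divisor $N$ on $C$;
\item[{\it (ii)}] $CH_0(X)\cong CH_0(\tilde Y)$, where $\tilde Y$ is
a resolution of $Y$.
\end{itemize}
\end{theorem}

Theorem \ref{main} can in turn be applied to fibers of any Kodaira
dimension. The case $r=0$ of the next statement, in which the
conditions on $h^{3,0}$ and $h^{2,0}$ are automatic, recovers the
theorem of \cite{Gul} over $\CC$.

\begin{theorem}
\label{transfer}
Let $X$ be a model of a non-singular projective geometrically
connected surface $V$ over $K$. Assume that
\begin{itemize}
\item[{\it (i)}] $M(\bar V)$ is finite-dimensional;
\item[{\it (ii)}] there are K3 surfaces $S_1,\dots,S_r$ over $K$ with
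$\rho(S_i)\geq 10$, and correspondences
$\beta_i\in CH^2(S_i\times_KV)$, such that $H^2(\bar V,\QQ_l(1))$ is
spanned by divisor classes and by the images of the groups
$H^2(\bar S_i,\QQ_l(1))$.
\end{itemize}
If $h^{3,0}(X)=0$, then $CH_0(X)$ is supported on a surface. If in
addition $H^1(\bar V,\QQ_l)=0$ and $h^{2,0}(X)=0$, then $CH_0(X)$ is
supported on a curve and $A^2(X)$ is representable.
\end{theorem}

Let us describe the method. The vanishing of $h^{3,0}$ only controls
the integral part of the canonical bundle formula. The fractional
part, which comes from multiple fibers, can make the canonical class
positive. For elliptic surfaces Bloch, Kas and Lieberman remove
multiple fibers by passing to the Jacobian, and we borrow this idea.
A K3 surface has no preferred Jacobian, so one needs to know what to
aim for. We show that a fractional term can only occur if the
intersection form on $\Pic(S)$ has rank at most $6$ modulo some prime
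(Proposition \ref{rank}). The proof counts non-Gorenstein points by
singular Riemann--Roch, as Kawamata and Morrison did for threefolds
with numerically trivial canonical class, \cite{Ka86},
\cite{Morrison}. When $\rho(S)\geq 10$, such a drop in rank produces
a genus one fibration on $S$ whose Jacobian has a larger Picard
lattice, and this can happen only finitely many times.

We do not settle the conjecture for all K3 fibrations. The Picard
number in Theorem \ref{main} is taken over $K$, not over $\bar K$.
For $\rho(S)\leq 9$ the proof still works if the intersection form
has rank at least $7$ modulo every prime, but the general case
remains open.

Section \ref{prelim} contains the lemmas on zero-cycles, lattices and
Jacobian fibrations. The three theorems are proved in Section
\ref{proofmain}.

\section{\it Preliminary results}
\label{prelim}

We recall three standard facts on non-singular complex projective
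varieties. The group $CH_0$ is generated by the points outside any
given countable union of proper closed subsets. It is covariant for
dominant rational maps, and so is a birational invariant. Finally, if
$CH_0(X)$ is supported in dimension $w$, then its image under a
correspondence from $X$ to $X'$ consists of classes supported on one
closed subset of $X'$ of dimension at most $w$.

\begin{lemma}
\label{fibers}
Let $\phi:X\dashrightarrow X'$ be a dominant rational map of
non-singular projective varieties. Assume that all points of a
general fiber have the same class in $CH_0(X)$. Then
$\phi_*:CH_0(X)\to CH_0(X')$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose a subvariety $Z\subset X$ which is generically finite over
$X'$, of degree $n$. Pulling back to $Z$ and dividing by $n$ defines
a correspondence from $X'$ to $X$. Both of its compositions with
$\phi_*$ fix the class of a general point.
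\end{proof}

For an even lattice $\Lambda$ and a prime $p$, let $\rk_p\Lambda$ be
the rank of the induced bilinear form on $\Lambda/p\Lambda$. The
number $\rk_2\Lambda$ is even, because the form is alternating modulo
$2$. The {\it divisibility} of $e\in\Lambda$ is the positive
generator of the ideal $e\cdot\Lambda\subset\ZZ$. For the facts on
quadratic forms used below see \cite{Serre}.

\begin{lemma}
\label{isotropic}
Let $\Lambda$ be a non-degenerate indefinite even lattice of rank at
least $10$, and assume $\rk_p\Lambda\leq 6$. Then $\Lambda$ contains
a primitive vector $e$ with $e^2=0$ whose divisibility is a multiple
of $p$.
\end{lemma}

\begin{proof}
Write $\Lambda\otimes\ZZ_p=L_0\perp L_1$, where $L_0$ is unimodular
of rank $\rk_p\Lambda$ and all products in $L_1$ are divisible by
$p$. Then $L_1$ has rank at least $4$. We first find the required
vector over $\ZZ_p$. If $L_1$ has rank at least $5$, it is isotropic,
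and any primitive isotropic vector of $L_1$ will do.

Suppose that $L_1$ has rank $4$. Then $L_0$ is even unimodular of
rank $6$, so it contains $u,u'$ with $u^2=u'^2=0$ and $u\cdot u'=1$.
The function $x\mapsto x^2/2\bmod p$ is additive on $L_1$, and so
vanishes on a direct summand $L_2$ of rank $3$. On $L_2$ the function
$x^2/2p$ is a quadratic form with values in $\ZZ_p$. By Chevalley's
theorem it has a non-trivial zero modulo $p$. We obtain
$x\in L_1\smallsetminus pL_1$ with $x^2\in 2p^2\ZZ_p$. The vector
$$
x+pu-\frac{x^2}{2p}\,u'
$$
is isotropic and congruent to $x$ modulo $p$. Hence it is primitive,
and all its products are divisible by $p$.

By Meyer's theorem the quadric of isotropic lines in
$\Lambda\otimes\QQ$ has a rational point. It is therefore a smooth
rational variety, and its rational points are $p$-adically dense.
Take for $e$ a primitive generator of a rational isotropic line close
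to the $p$-adic one just found.
\end{proof}

Now let $S$ be a K3 surface over $K$. Since the Brauer group of $K$
vanishes, $\Pic(S)$ is the lattice of $\Gal(\bar K/K)$-invariants in
$\Pic(\bar S)$. We use the standard theory of Weyl chambers and
elliptic pencils on $\bar S$, \cite[Chapters 2, 8, 11]{Huy}. For Weyl
groups over non-closed fields compare \cite{BLL}.

\begin{lemma}
\label{pencil}
If $\Pic(S)$ contains a primitive isotropic vector of divisibility
$d$, then there is a genus one fibration $S\to\PR^1_K$ whose fiber
class has divisibility $d$ in $\Pic(S)$.
\end{lemma}

\begin{proof}
Let $e$ be the given vector and let $H\in\Pic(S)$ be ample. We may
assume $e\cdot H>0$. On $\bar S$ the class $e$ becomes nef after
finitely many reflections in $(-2)$-curves. Each such reflection
makes only one positive root negative, so only finitely many positive
roots $\delta$ satisfy $\delta\cdot e<0$. Consequently the classes
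$e+\varepsilon H$ lie in one open Weyl chamber for all small
$\varepsilon>0$. Let $w$ be the unique element of the Weyl group
taking this chamber to the ample cone. Both chambers are Galois
stable, so $w$ commutes with the Galois group and restricts to an
isometry of $\Pic(S)$. The class $w(e)\in\Pic(S)$ is nef, isotropic
and primitive in $\Pic(\bar S)$. Its linear system is the required
pencil.
\end{proof}

Fix a genus one fibration $S\to\PR^1_K$ with fiber class $e$ and
generic fiber $\Gamma$. Let $J\to\PR^1_K$ be the relatively minimal
Jacobian fibration. Then $J$ is again a K3 surface,
\cite[Chapter 11]{Huy}. A divisor $M$ of degree $n>0$ on $\Gamma$
gives a rational map of degree $n^2$,
$$
\phi:S\dashrightarrow J,\qquad x\mapsto nx-M,
$$
defined over $K$. The next lemma is the argument of \cite{BKL}.

\begin{lemma}
\label{jacchow}
Let $X$ and $X'$ be models of $S$ and $J$. Then $\phi$ induces an
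isomorphism $CH_0(X)\cong CH_0(X')$.
\end{lemma}

\begin{proof}
Two points of a general fiber of $X\dashrightarrow X'$ lie on the
same curve of genus one, and their difference is $n$-torsion in its
Picard group. Apply Lemma \ref{fibers}.
\end{proof}

Over an algebraically closed field the effect of this construction on
the Picard lattice is well known, see \cite{Keum}. Over $K$ some care
is needed, because the Galois group can permute the components of
reducible fibers of $S$ and of $J$ in different ways.

\begin{lemma}
\label{jaclattice}
Let $d$ be the divisibility of $e$ in $\Pic(S)$. Then $\Pic(J)$
contains a sublattice of rank $\rho(S)$ whose discriminant has
absolute value $|\disc\Pic(S)|/d^2$.
\end{lemma}

\begin{proof}
Put $W(\bar S)=e^\perp/\ZZ e$, where the orthogonal complement is
taken in $\Pic(\bar S)$. For $z\in\PR^1(\bar K)$ the components of
the fiber over $z$ span a sublattice $R_z(\bar S)$ of $W(\bar S)$,
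which is zero or an irreducible root lattice. We use the same
notation for $\bar J$. Let $P$ be the group of divisor classes of
degree zero on $\Gamma$ over $\bar K(\PR^1)$. By Tsen's theorem it is
the Mordell--Weil group of $\bar J$, so it is canonically the same
group for $\bar S$ and for $\bar J$. The same holds for the analogous
group $P_z$ over the completion of $\bar K(\PR^1)$ at $z$.

\smallskip

We first describe $W(\bar S)$ in terms of these data. Intersection
with the components of the fiber defines a homomorphism
$$
\gamma_z:P_z\longrightarrow R_z(\bar S)^*/R_z(\bar S).
$$
It is surjective, since over the complete local ring a transversal to
any component at a general point is a divisor. Restriction to the
generic fiber maps $W(\bar S)$ onto $P$ with kernel
$\oplus_zR_z(\bar S)$. Therefore
\begin{equation}
\label{tuples}
W(\bar S)=\Big\{(a,(\lambda_z))\in P\oplus\bigoplus_zR_z(\bar S)^*
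\ :\ \lambda_z\bmod R_z(\bar S)=\gamma_z(a)\Big\}.
\end{equation}
The square of such an element is $D_a^2+\sum_z\lambda_z^2$. Here
$D_a$ is the $\QQ$-divisor class, unique modulo $e$, which restricts
to $a$ and is orthogonal to all components of fibers.

The same description holds for $\bar J$, with classes $D'_a$, and we
claim that $D_a'^2=D_a^2$. Indeed, on a blow-up of $\bar S$ resolving
$\phi$, the class $\phi^*D'_a$ is orthogonal to all vertical curves
and restricts to $na$. So it is the pull-back of $nD_a$ modulo $e$,
and the claim follows from $\deg\phi=n^2$.

\smallskip

A genus one fibration on a K3 surface has no multiple fibers. Hence
$\bar S$ has a section over the complete local ring at $z$, and such
a section identifies $\bar S$ with $\bar J$ over that ring. This
gives an isometry $R_z(\bar S)\to R_z(\bar J)$ compatible with the
maps $\gamma_z$. Two isometries with this compatibility differ by an
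isometry acting trivially on the discriminant group. For an
irreducible root lattice these are exactly the elements of the Weyl
group. By (\ref{tuples}), a choice of compatible isometries for all
$z$ gives an isometry
$$
\theta:W(\bar S)\longrightarrow W(\bar J).
$$
The set $\Theta$ of isometries so obtained is a single orbit of the
finite Weyl group $\mathcal W$ of $\oplus_zR_z(\bar J)$. It is
canonically defined, and hence stable under conjugation by
$\Gal(\bar K/K)$.

\smallskip

Let $W_0=(e^\perp\cap\Pic(S))/\ZZ e\subset W(\bar S)$. Choose
$x\in W_0$ such that every root of $\oplus_zR_z(\bar S)$ orthogonal
to $x$ is orthogonal to all of $W_0$. The components of fibers of
$\bar J$ which miss the zero section form a Galois stable system of
simple roots. Choose $\theta\in\Theta$ such that $\theta(x)$ lies in
the corresponding closed chamber. For $g\in\Gal(\bar K/K)$ write
$g\theta g^{-1}=w\theta$ with $w\in\mathcal W$. Then
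$w\theta(x)=g\theta(x)$ lies in the same closed chamber. So $w$ is a
product of reflections fixing $\theta(x)$, and by the choice of $x$
it fixes $\theta(W_0)$ pointwise. Thus
$g\theta(y)=w\theta(y)=\theta(y)$ for all $y\in W_0$.

The fiber and the zero section of $J$ span a unimodular plane $U$,
and the splitting $\Pic(\bar J)=U\perp W(\bar J)$ is Galois
equivariant. It follows that $\Pic(J)$ contains $U\perp\theta(W_0)$.
Finally, $\Pic(S)$ has a basis consisting of $e$, a vector $v$ with
$e\cdot v=d$, and a lift of a basis of $W_0$. Its Gram matrix shows
that $\disc\Pic(S)=-d^2\disc W_0$.
\end{proof}

\section{\it The proofs of Theorems \ref{main}, \ref{gor} and
\ref{transfer}}
\label{proofmain}

Let $X$ be a model of a K3 surface $S$ over $K$ with
$\rho(S)\geq 10$. Two reductions and a computation on one multiple
fiber will give Theorem \ref{gor}. The other two theorems are then
deduced from it.

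\bigskip

\noindent {\it Reduction 1}

\medskip

Suppose that $\rk_p\Pic(S)\leq 6$ for some prime $p$. By Lemmas
\ref{isotropic} and \ref{pencil}, the surface $S$ has a genus one
fibration whose fiber class has divisibility $d>1$. Let $J$ be its
Jacobian. By Lemma \ref{jaclattice}, either $\rho(J)>\rho(S)$, or
$$
\rho(J)=\rho(S)\quad\text{and}\quad|\disc\Pic(J)|<|\disc\Pic(S)|.
$$
Replace $S$ by $J$ and repeat. Since the Picard number is at most
$20$, the process stops. By Lemma \ref{jacchow}, each step replaces
$X$ by a threefold which is dominated by $X$ and has the same $CH_0$.
So, in proving Theorem \ref{gor}, we may assume that
\begin{equation}
\label{big}
\rk_p\Pic(S)\geq 7\quad\text{for every prime }p.
\end{equation}

\bigskip

\noindent {\it Reduction 2}

\medskip

Run the Minimal Model Program over $C$, \cite{KM}, starting from a
model whose generic fiber is $S$. As $K_S=0$, the generic fiber does
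not change. We get a projective $\QQ$-factorial terminal threefold
$Y$ and a morphism $f:Y\to C$ with generic fiber $S$, such that $K_Y$
is nef over $C$. The singular points of $Y$ are isolated. Write
$F_c=f^*(c)$ for $c\in C$.

The class $K_Y$ is represented by a Weil divisor supported on fibers.
Restrict it to a general hyperplane section of $Y$. The restriction
has non-negative degree on every component of a fiber and degree zero
on the whole fiber. Hence it has degree zero on each component, and
by Zariski's lemma our divisor is a rational combination of the
$F_c$. Separating integral parts, we obtain
\begin{equation}
\label{canon}
K_Y\sim f^*N+\sum_cs_cF_c,\qquad 0\leq s_c<1,
\end{equation}
where $N$ is an integral divisor on $C$ and each $s_cF_c$ is an
integral Weil divisor. In particular
$$
f_*\cO_Y(K_Y)=\cO_C(N).
$$

\bigskip

\noindent {\it Main computations}

\medskip

In view of (\ref{big}), Theorem \ref{gor} follows from the next
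proposition, which is valid for any K3 surface $S$ over $K$.

\begin{proposition}
\label{rank}
If $s_c\neq 0$ for some $c$ in {\rm (\ref{canon})}, then
$\rk_p\Pic(S)\leq 6$ for some prime $p$.
\end{proposition}

\begin{proof}
Put $F=F_c$ and $s=s_c$, and let $m\geq 2$ be the denominator of $s$.
Then $E=\frac1mF$ is an integral Weil divisor.

We use two known facts on terminal threefold singularities. First, at
a point $y\in Y$ of index $r_y$, every Weil divisor is locally
linearly equivalent to a multiple of $K_Y$,
\cite[Corollary 5.2]{Ka88}; here we use that $Y$ is $\QQ$-factorial.
So the local class group at $y$ is cyclic of order $r_y$.

The second fact is Reid's Riemann--Roch formula,
\cite[Theorem 10.2]{Reid}. To each point $y$ is attached a basket of
cyclic quotient singularities, whose indices $r\geq 2$ have least
common multiple $r_y$. For a Weil divisor $D$ one has
$$
\chi(\cO_Y(D))=\chi(\cO_Y)+\frac{D(D-K_Y)(2D-K_Y)+D\cdot c_2(Y)}{12}
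+\sum_yc_y(D).
$$
The term $c_y(D)$ vanishes if $D$ is Cartier at $y$. If $D-K_Y$ is
Cartier at $y$, it equals $-\frac1{12}\sum(r-\frac1r)$, the sum being
taken over the basket of $y$.

\smallskip

{\it Step 1.} Let $\mathcal B$ be the union of the baskets of all
points of $F$. We claim that
\begin{equation}
\label{basket}
\sum_{\mathcal B}\Big(r-\frac1r\Big)=24s.
\end{equation}

Let $D$ be either $0$ or $sF$. Then $D-K_Y$ is $\QQ$-linearly
equivalent to the pull-back of a $\QQ$-divisor on $C$. By Koll\'ar's
theorem, \cite[Theorem 10.19]{Kollar}, the sheaves $R^if_*\cO_Y(D)$
are therefore torsion free. The sheaf $R^1f_*\cO_Y(D)$ vanishes at
the generic point, so it is zero. The sheaf $R^2f_*\cO_Y(D)$ is
locally free, and relative duality gives
$$
{\mathcal H}om(R^2f_*\cO_Y(D),\omega_C)\cong f_*\cO_Y(K_Y-D).
$$
For both choices of $D$ we have $f_*\cO_Y(D)=\cO_C$ and
$f_*\cO_Y(K_Y-D)=\cO_C(N)$. Hence
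$$
\chi(\cO_Y(sF))=\chi(\cO_C)-\chi(\cO_C(N))=\chi(\cO_Y).
$$
Now apply Reid's formula to $D=sF$. The cubic term vanishes, as $D$
and $K_Y$ are numerically multiples of a fiber. Since a general fiber
is a K3 surface, $D\cdot c_2(Y)=24s$. The divisor $D$ is Cartier away
from $F$, and $D-K_Y$ is Cartier along $F$. This gives
(\ref{basket}).

\smallskip

{\it Step 2.} Let $\mathrm{Cl}(Y)$ be the group of Weil divisor
classes, which maps onto $\Pic(S)$. Taking local classes gives a
homomorphism
$$
\mathrm{Cl}(Y)\longrightarrow\Pi=\bigoplus_{y\in F}\ZZ/r_y.
$$
For $D,D'\in\mathrm{Cl}(Y)$, the intersection number of their
restrictions to $S$ is
$$
(D,D')=D\cdot D'\cdot F=m\,(D\cdot D'\cdot E).
$$
Choose $D'$ in its class so that it has no component in common with
$E$. As $D'$ is Cartier outside a finite set, $D'\cdot E$ is a
one-cycle on $F$ with integral coefficients. If $D$ maps to zero in
$\Pi$, then $D$ is Cartier near $F$ and has integral degree on this
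cycle. Thus $(D,D')\bmod m$ depends only on the image of $D$ in
$\Pi$.

Let $q$ be the largest prime power dividing $m$, let $p$ be the
corresponding prime, and put $n=\rk_p\Pic(S)$. Choose
$D_1,\dots,D_n$ such that the matrix $((D_i,D_j))$ is invertible
modulo $p$. The homomorphism
\begin{equation}
\label{surj}
\mathrm{Cl}(Y)\longrightarrow(\ZZ/q)^n,\qquad
D\mapsto\big((D,D_i)\big)_i
\end{equation}
is surjective, and it factors through the image of $\mathrm{Cl}(Y)$
in $\Pi$. So $(\ZZ/q)^n$ is a subquotient of $\Pi$. It follows that
$n\leq k$, where $k$ is the number of points $y\in F$ with
$q\mid r_y$. Each of these points contributes to $\mathcal B$ an
index divisible by $q$. By (\ref{basket}),
$$
k\Big(q-\frac1q\Big)\leq 24s<24.
$$

\smallskip

{\it Step 3.} If $q\geq 4$, this inequality gives $k\leq 6$.

If $q=3$, then $m$ is $3$ or $6$. Suppose $k\geq 7$. Then $s=5/6$,
and the sum (\ref{basket}) equals $20$. An index divisible by $3$
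contributes either $8/3$ or at least $35/6$, and
$6\cdot\frac83+\frac{35}6>20$. So seven of the terms equal $8/3$ and
the others add up to $4/3$. This is impossible, since every term is
at least $3/2$. Hence $k\leq 6$.

If $q=2$, then $m=2$, the sum (\ref{basket}) equals $12$, and
$k\leq 8$. As $n$ is even, we only have to exclude $n=k=8$. In that
case $\mathcal B$ consists of exactly eight points of index $2$, so
$\Pi=(\ZZ/2)^8$. The class $K_Y$ has non-zero image in $\Pi$. It lies
in the kernel of (\ref{surj}), being trivial on $S$. Therefore
$n\leq 7$, a contradiction.
\end{proof}

Theorem \ref{gor} is proved.

\bigskip

\noindent {\it End of the proof of Theorem \ref{main}}

\medskip

Let $Y$, $\tilde Y$ and $N$ be as in Theorem \ref{gor}. Holomorphic
forms on $\tilde Y$ pull back injectively to $X$. The isomorphism
$CH_0(X)\cong CH_0(\tilde Y)$ and its inverse are induced by
correspondences. So it is enough to prove the theorem for $\tilde Y$.

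Since $Y$ is terminal, $h^0(C,N)=h^{3,0}(\tilde Y)=0$. If $g$ is the
genus of $C$, Riemann--Roch gives $\deg N\leq g-1$. On the other
hand, $\cO_C(N-K_C)=f_*\omega_{\tilde Y/C}$ has non-negative degree
by Fujita's theorem, \cite{Fujita}. Thus
$$
2g-2\leq\deg N\leq g-1,
$$
and there are two cases.

\smallskip

{\it Case $g=0$, $\deg N<0$.} General complete intersection curves
lie in the smooth locus of $Y$ and have negative canonical degree. By
\cite{MM}, the threefold $\tilde Y$ is uniruled. Every point is then
joined by a rational curve to a fixed ample divisor, which proves
(a).

Assume also that $h^{2,0}(\tilde Y)=0$. Let
$\tilde Y\dashrightarrow Z$ be the maximal rationally connected
fibration, with $Z$ non-singular and projective. Then $\dim Z\leq 2$,
and $CH_0(\tilde Y)\cong CH_0(Z)$ by Lemma \ref{fibers}. A K3 surface
is not uniruled, so a general fiber over $Z$ dominates $C$. This
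means that $\tilde Y$ dominates $Z\times C$, and hence a general
fiber of $f$ dominates $Z$. So $Z$ has Kodaira dimension at most zero
and $h^{1,0}(Z)=0$. Moreover, $h^{2,0}(Z)=0$ by our assumption. By
\cite{BKL} we get $CH_0(Z)=\QQ=CH_0(C)$, which proves (b).

\smallskip

{\it Case $g=1$, $\deg N=0$.} Now $K_Y$ is numerically trivial. The
fibers of $f$ are connected and the general one is regular, so $f$ is
the Albanese map of $Y$. By Kawamata's theorem,
\cite[Theorems 8.2 and 8.3]{Ka85}, the Albanese map of a projective
variety with canonical singularities and numerically trivial
canonical class becomes a product after a finite \'etale base change.
Thus
$$
Y\cong(S_0\times C')/G,
$$
where $S_0$ is a complex K3 surface, $C'$ is an elliptic curve, and
$G$ is a finite group of translations of $C'$. The action is diagonal
because the automorphism group of $S_0$ is discrete. In particular
$Y$ is non-singular.

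The equality $h^{3,0}(Y)=0$ says that $H^{2,0}(S_0)^G=0$. A
resolution of $S_0/G$ therefore has $p_g=q=0$ and is not of general
type. By \cite{BKL}, $CH_0(S_0)^G=\QQ$. For $x\in S_0$, $t\in C'$ and
$\sigma\in G$ we have in $CH_0(Y)$
$$
[x,t]=[\sigma x,\sigma t]=[\sigma x,t],
$$
since $\sigma t-t$ is a torsion divisor on $C'$. Averaging over $G$,
we see that $[x,t]$ does not depend on $x$. By Lemma \ref{fibers},
$CH_0(Y)\cong CH_0(C)$, and this group is supported on any
multisection. This proves both (a) and (b). \qed

\bigskip

\noindent {\it Proof of Theorem \ref{transfer}}

\medskip

Choose $X$, and models $X_i$ of the $S_i$, with morphisms to $C$
whose generic fibers are $V$ and $S_i$. For very general $t\in C$,
the fibers over $t$ and the specializations of our correspondences
are obtained from the geometric generic ones through a field
isomorphism $\bar K\cong\CC$, see \cite[Lemma 2.1]{Vial}. So the
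assumptions hold on these fibers.

Let $\pi$ and $\pi_i$ be the transcendental projectors of $V$ and
$S_i$, constructed over $K$ in \cite{KMP}. On a very general fiber,
$\pi$ projects the cohomology onto the transcendental part
$T(X_t)\subset H^2(X_t,\QQ)$, and it projects $CH_0(X_t)$ onto the
Albanese kernel. Replace $\beta_i$ by $\pi\beta_i\pi_i$, and discard
those $\beta_i$ which have become homologically trivial. By (ii) the
map
$$
\sum\beta_i:\bigoplus T(X_{i,t})\longrightarrow T(X_t)
$$
is a surjective morphism of Hodge structures, and both sides are
polarized by their intersection forms. Hence the correspondence
$\gamma=\sum\beta_i\,{}^t\!\beta_i\,\pi$ acts invertibly on $T(X_t)$.
By the Cayley--Hamilton theorem, $\pi-\gamma Q(\gamma)$ is
homologically trivial for some $Q\in\QQ[x]$. By (i) and Kimura's
theorem, \cite[Proposition 7.5]{Kimura}, it is nilpotent on $X_t$. So
$\gamma$ acts invertibly on the Albanese kernel of $X_t$, and this
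kernel is contained in $\sum\beta_{i*}CH_0(X_{i,t})$.

Let $\bar\beta_i$ be the closure of $\beta_i$ in $X_i\times X$, and
let $H$ be a general hyperplane section of $X$. The Jacobian of
$H\cap X_t$ maps onto the Albanese variety of $X_t$. Since points on
very general fibers generate $CH_0(X)$, we conclude that $CH_0(X)$ is
generated by the points of $H$ and by the groups
$\bar\beta_{i*}CH_0(X_i)$. If $H^1(\bar V,\QQ_l)=0$, we can replace
$H$ by any curve dominating $C$.

It remains to check that Theorem \ref{main} applies to the $X_i$. The
Hodge structure $T(X_{i,t})$ is irreducible, so $\beta_i$ is
injective on $H^{2,0}(X_{i,t})$. On holomorphic forms $\bar\beta_i$
acts by pull-back and trace. Near a general fiber it sends a
three-form $\omega\wedge dt$ to $\beta_{i*}\omega\wedge dt$. Hence
$h^{3,0}(X_i)\leq h^{3,0}(X)$. The action on two-forms commutes with
restriction to a general fiber, and for $X_i$ this restriction is
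injective because a K3 surface has no one-forms. Hence
$h^{2,0}(X_i)\leq h^{2,0}(X)$. Both assertions now follow from
Theorem \ref{main}. \qed

\bigskip

The following example shows that Reduction 1 cannot be omitted.

\begin{example}
\label{ex}
Let $K=\CC(t)$, and let $J$ be the elliptic K3 surface
$$
y^2=x\big((x+ua)^2-bu^8\big)
$$
over the $u$-line. Here $a\in\CC[u,t]$ is general of bidegree $(3,2)$
and $b\in\CC[t]$ is general of degree $4$. For fixed general $u$ the
equation defines a rational elliptic surface, so a model of $J$ is
rationally connected. The fiber over $u=0$ has type $I_6^*$.
Translation by the two-torsion section $(0,0)$ is a symplectic
involution $\iota$ of $J$. Both $\iota$ and the Galois group preserve
each of the seven double components of that fiber, the pair of simple
components at each of its ends, and the sum of the two torsion
sections. These give ten independent classes.

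Let $S$ be the twist of $J$ by $\iota$ along $K(\sqrt h)$, where
$h\in\CC[t]$ is general of degree $2k$. Then $\rho(S)\geq 10$. The
Jacobian of $S$ is $J$, so a model $X$ of $S$ has $CH_0(X)=\QQ$ and
carries no holomorphic forms of positive degree. Over each root of
$h$ the relatively minimal model has eight points of type
$\frac12(1,1,1)$, and $s_c=\frac12$. Since $\deg N\geq-2$, formula
(\ref{canon}) shows that $X$ has Kodaira dimension one as soon as
$k\geq 3$.
\end{example}

\end{document}
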